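\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[4]
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Minimum File Length of Capacity-Achieving Private Information Retrieval for Coded Servers, up to a Polynomial in the Number of Files}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Private information retrieval (PIR) lets a user fetch one of $M$ files from $N$ servers while hiding its index from each server. We study the minimum file length $L^*$ of capacity-achieving linear schemes when the files are stored with an $(N,K)$ maximum distance separable (MDS) code. The length $\lcm(K,N-K)$ is known to be optimal for large $M$, while for smaller $M$ the known bounds differ by a factor $K/\gcd(N,K)$. We prove that, for all $N>K$ and $M>1$, $L^*$ equals $\min\{\lcm(K,N-K),\,K(N/K)^{M-1}\}$ up to a factor polynomial in $M$ alone. For code rates bounded away from $0$ and $1$, the number of files from which $\lcm(K,N-K)$ is optimal is therefore logarithmic in $N/\gcd(N,K)$, whereas the previous threshold was linear. We also determine $L^*$ exactly for two files, and find all parameters with $L^*=K$. Over prime fields, the lower bounds hold for nonlinear schemes as well.
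\end{abstract}

\section{Introduction}

A user who reads from a public storage system may wish to conceal what is being read. Private information retrieval (PIR), introduced by Chor \textit{et al.} \cite{Chor}, asks for a way of downloading one of $M$ files from $N$ servers such that no single server learns anything about the choice. The retrieval rate is the ratio of the file length to the expected download, and its supremum is the capacity.

For replicated servers, Sun and Jafar \cite{SJ} found the capacity with a scheme whose file length is exponential in $M$. Tian, Sun and Chen \cite{TSC} reduced the length to $N-1$ by allowing the answer lengths to vary. They proved this optimal among uniformly decomposable schemes, a class that contains the linear ones.

For servers coded with an $(N,K)$ MDS code, the capacity is due to Banawan and Ulukus \cite{BU}, who used file length $KN^M$. Put $n=N/\gcd(N,K)$ and $k=K/\gcd(N,K)$. Xu and Zhang \cite{XZ} obtained the length $Kn^{M-1}$, which is optimal for answers of fixed length. Zhu, Yan, Qi and Tang \cite{ZYQT} and, independently, Zhou, Tian, Sun and Liu \cite{ZTSL} then reached
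\[
\lcm(K,N-K)=K(n-k).
\]
This length is proved optimal for $M>k$ in \cite{ZTSL}, and for $M>\lfloor k-\frac{k}{n-k}\rfloor+1$ in \cite{ZYQT}. For the remaining $M$, the lower bound of \cite{ZYQT} is $N-K$, a factor $k$ below the construction, and the problem is left open there. Zhou \textit{et al.} showed that shorter files are sometimes possible: length $K$ suffices for $M=2$ and $K\ge N-K$. Later work treats MDS array codes \cite{LKH} and colluding replicated servers \cite{DPKK}. We know of no later improvement of the above bounds.

This paper determines the minimum file length $L^*$ for all parameters, up to a factor that does not depend on $N$ or $K$. Its contributions are as follows; see also Table \ref{tab}.
\begin{enumerate}
\item We prove $L^*\ge\min\{\lcm(K,N-K),\frac Ke(N/K)^{M-1}\}$. For instance, for $(N,K)=(101,50)$ the length $\lcm(K,N-K)$ is optimal from $M=8$ on, while \cite{ZYQT,ZTSL} need $M\ge51$.
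\item We construct capacity-achieving linear schemes of length $M^{O(1)}K(N/K)^{M-1}$, for every linear MDS code over every finite field. Thus the base of the exponential growth is $N/K$, and the lower bound is tight up to a polynomial in $M$.
\item We show that $L^*=K\lceil (N-K)/K\rceil$ for $M=2$, and that $L^*=K$ exactly when $(N-K)\mid K$ or $M(N-K)\le N$.
\end{enumerate}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.5}
\caption{Bounds on the Minimum File Length for $1<M\le\lfloor k-\frac{k}{n-k}\rfloor+1$}\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
 & Lower bound & Upper bound & Ratio\\ \hline
\cite{ZYQT,ZTSL} & $N-K$ & $K(n-k)$ & $k$\\ \hline
This paper & $K\min\{n-k,\frac1e(N/K)^{M-1}\}$ & $K\min\{n-k,M^{O(1)}(N/K)^{M-1}\}$ & $M^{O(1)}$\\ \hline
\end{tabular}
\end{table}

Our schemes keep two ideas of \cite{TSC,ZYQT,ZTSL}: answers of variable length, and cancellation of each interfering sum with the help of $K$ servers. The schemes of \cite{ZYQT,ZTSL} run in $L/(N-K)$ rounds, and the main task here is to dispense with the integrality of this number. Our converse starts from the equality conditions of the capacity bound, as do \cite{TSC,ZYQT,ZTSL}. It then rounds at every step of the recursion, in the manner of Sch\"onheim's bound for coverings \cite{Sch}.

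Section \ref{sec:model} fixes the model. Section \ref{sec:scheme} presents the schemes in a common form and states the main theorem. Section \ref{sec:ach} proves achievability, Section \ref{sec:opt} proves the lower bounds, and Section \ref{sec:con} concludes. We use the following notation.
\begin{itemize}
\item $[a:b)=\{a,\ldots,b-1\}$ and $\cM=[0:M)$.
\item For $S\subseteq\cM$, we write $\overline S=\cM\setminus S$, $S+\theta=S\cup\{\theta\}$ and $S-\theta=S\setminus\{\theta\}$.
\item $J=N-K$, $\alpha=K/N$ and $\beta=J/N$.
\item All constants hidden in $O(\cdot)$ are absolute.
\end{itemize}

\section{System Model}\label{sec:model}

We use the model of \cite{ZYQT}. Let $N>K\ge1$ and $M>1$, and fix a linear $(N,K)$ MDS code over $\mathbb F_p$. Each file $\cW_i$, $i\in\cM$, consists of $\lambda$ codewords, called \emph{stripes}. All stripes are independent and uniform, so the \emph{file length} is $L=K\lambda$. Server $t\in[0:N)$ stores the $t$-th symbol $\cW_i(s,t)$ of every stripe $s$ of every file $i$. Entropies are taken to base $p$.

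To retrieve $\cW_\theta$, the user draws queries $\mathcal Q^{[\theta]}_0,\ldots,\mathcal Q^{[\theta]}_{N-1}$ from a discrete distribution, independently of the files. Server $t$ returns $\bA_t\in\mathbb F_p^{\ell_t}$, a function of its query and its stored symbols. The length $\ell_t$ is determined by the query. There are two requirements.
\begin{itemize}
\item \textbf{Correctness:} the queries and answers determine $\cW_\theta$.
\item \textbf{Privacy:} for each $t$, the distribution of $\mathcal Q_t^{[\theta]}$ does not depend on $\theta$.
\end{itemize}
The download cost is $D=\E\sum_t\ell_t$. By \cite{BU}, the capacity is $(1+\alpha+\cdots+\alpha^{M-1})^{-1}$. So a scheme is capacity-achieving exactly when
\begin{equation}\label{eq:cap}
D=N\lambda(\alpha+\alpha^2+\cdots+\alpha^M).
\end{equation}

\begin{Definition}
A scheme is \emph{linear} if, for every query, the answer is a linear function of the stored symbols. We write $L^*$ for the least file length of a capacity-achieving linear scheme.
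\end{Definition}

We use one known construction: $\lambda=n-k$ is always achievable \cite[Theorem 1]{ZYQT}, \cite{ZTSL}. Hence $L^*\le\lcm(K,N-K)$.

\section{New Capacity-Achieving Coded Linear PIR Schemes}\label{sec:scheme}

\subsection{Schemes from Query Designs}

In all our schemes a server returns sums of stored symbols, with at most one symbol of each file in a sum. We first record only which files occur in each sum. A \emph{pattern} $\cP$ is a finite multiset of nonempty subsets of $\cM$. Let $\rho_\cP(S)$ be the number of members of $\cP$ that meet $S$. By M\"obius inversion, a nonempty set $T$ has multiplicity
\begin{equation}\label{eq:mob}
-\sum_{Y\subseteq T}(-1)^{|T\setminus Y|}\rho_\cP(\overline Y).
\end{equation}

\begin{Definition}
A \emph{$\theta$-bundle} is an $N$-tuple of patterns obtained as follows. Take $N$ copies of a pattern $\cP^-$ in which $\theta$ does not occur. Insert $\theta$ into each member of $\cP^-$ in exactly $J$ of the copies. Then append singletons $\{\theta\}$ so that $\theta$ occurs $K\lambda$ times in total.

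A distribution $\pi$ on patterns is a \emph{$\lambda$-design} if
\begin{enumerate}
\item[\textbf{D1:}] no file occurs more than $\lambda$ times in a pattern of positive probability;
\item[\textbf{D2:}] for each $\theta$ there is a random $\theta$-bundle of which a uniformly chosen component has distribution $\pi$.
\end{enumerate}
\end{Definition}

A $\lambda$-design gives the following scheme with $L=K\lambda$.
\begin{enumerate}
\item \textbf{Query Phase:} The user draws the $\theta$-bundle of \textbf{D2} and assigns its components to the servers in uniformly random order. Each occurrence of a file is then labelled with a stripe.

For each $i\ne\theta$, the occurrences of $i$ in $\cP^-$ receive distinct stripes, uniformly at random. These labels are used at all servers.

For $\theta$, the user draws a uniformly random ordering of $[0:\lambda)$ and repeats it $K$ times. This sequence is dealt out to the $K\lambda$ occurrences of $\theta$, one server after another.

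The labellings of different files are independent. Each server receives its labelled members in lexicographic order.
\item \textbf{Answer Phase:} For a member $T$ with labels $(s_i)_{i\in T}$, server $t$ returns $\sum_{i\in T}\cW_i(s_i,t)$.
\item \textbf{Decoding Phase:} See Section \ref{sec:correct}.
\end{enumerate}

Our main result is the following.

\begin{Theorem}\label{thm:main}
There is an absolute constant $c$ such that, for all $N>K$ and $M>1$ and every linear $(N,K)$ MDS code,
\begin{equation}\label{eq:main}
\min\Big\{\lcm(K,N-K),\ \frac Ke\Big(\frac NK\Big)^{M-1}\Big\}\le L^*\le\min\Big\{\lcm(K,N-K),\ cM^{21}K\Big(\frac NK\Big)^{M-1}\Big\}.
\end{equation}
Moreover:
\begin{enumerate}
\item if $K/N<1/M$, the factor $cM^{21}$ can be replaced by $6eM^2$;
\item $L^*=K$ if and only if $(N-K)\mid K$ or $M(N-K)\le N$;
\item if $M=2$, then $L^*=K\lceil (N-K)/K\rceil$.
\end{enumerate}
When $p$ is prime, all the lower bounds hold for nonlinear schemes too.
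\end{Theorem}

\begin{IEEEproof}
Sections \ref{sec:correct}--\ref{sec:perf} show that every design gives a capacity-achieving linear scheme. Proposition \ref{prop:high} supplies designs for $M=2$ and for $\alpha\ge1-1/M$. For $M\ge3$, Proposition \ref{prop:low} covers $\alpha<1/M$ and Proposition \ref{prop:mid} covers the remaining rates. If $(N-K)\mid K$, then $\lcm(K,N-K)=K$.

For the lower bounds, if $(n-k)\mid\lambda$, then $L\ge\lcm(K,N-K)$. Otherwise Theorem \ref{thm:low} gives $L>\frac Ke(N/K)^{M-1}$ and $L>(M-1)(N-K)$. The first inequality yields \eqref{eq:main}. The second yields the converse parts of 2) and 3).
\end{IEEEproof}

\subsection{An Illustrative Example}

Take $(N,K,M)=(7,5,3)$, for which the schemes of \cite{ZYQT,ZTSL} have length $10$. We use $\lambda=1$, so $L=5$. Let $a_t,b_t,c_t$ be the symbols of the three files at server $t$, and suppose that the first file is wanted. The user chooses the interfering sums to be
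\[
\text{none},\qquad b,\qquad c,\qquad b+c,\qquad b\text{ and }c\text{ separately},
\]
with probabilities $\frac4{49},\frac{10}{49},\frac{10}{49},\frac{10}{49},\frac{15}{49}$. In the last case, up to a random order of the servers, the answers are
\[
\begin{array}{c|c|c|c}
t=0,1& t=2,3& t=4& t=5,6\\ \hline
a_t+b_t,\ c_t& b_t,\ a_t+c_t& a_t,\ b_t,\ c_t& b_t,\ c_t
\end{array}
\]
Five symbols of each of $b$ and $c$ arrive alone. The user can therefore cancel both files and obtain $a_0,\ldots,a_4$.

With $r$ interfering sums the download is $5+5r$. Since $\E r=60/49$, the rate is $49/109$, which is the capacity. Privacy holds because this is the design of Proposition \ref{prop:high}.

\section{The Achievability of the New Schemes}\label{sec:ach}

We begin with a numerical description of bundles.

\begin{Lemma}\label{lem:bundle}
Patterns $\cP_0,\ldots,\cP_{N-1}$, with $\rho_t=\rho_{\cP_t}$, form a $\theta$-bundle if and only if, for every $S\subseteq\cM-\theta$,
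\begin{equation}\label{eq:bundle}
\rho_0(S)=\cdots=\rho_{N-1}(S)=:\rho(S),\qquad\sum_{t=0}^{N-1}\rho_t(S+\theta)=K(\lambda+\rho(S)).
\end{equation}
\end{Lemma}
\begin{IEEEproof}
In a bundle the sum equals $N\rho(S)+K\lambda-J\rho(S)$, which gives \eqref{eq:bundle}.

Conversely, the first condition says that erasing $\theta$ from any $\cP_t$ leaves the same pattern $\cP^-$. The case $S=\emptyset$ says that $\theta$ occurs $K\lambda$ times. Let $\cP^+$ consist of the sets $T-\theta$, where $T$ runs over the non-singleton members containing $\theta$ of all the $\cP_t$. The sum in \eqref{eq:bundle} is $N\rho(S)+K\lambda-\rho_{\cP^+}(S)$, so $\rho_{\cP^+}=J\rho$.

By \eqref{eq:mob}, a set of multiplicity $m$ in $\cP^-$ thus receives $\theta$ exactly $Jm$ times, and at most $m$ times in each $\cP_t$. Deal these insertions cyclically to its $m$ copies.
\end{IEEEproof}

\subsection{Proof of Correctness}\label{sec:correct}

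For a member $T$ of $\cP^-$, the sums $\sum_{i\in T}\cW_i(s_i,t)$, $t\in[0:N)$, form a codeword. The $K$ servers at which $\theta$ was not inserted return $K$ of its symbols, so the user can cancel it everywhere. This reveals one symbol of $\cW_\theta$ for each occurrence of $\theta$. By \textbf{D1}, no server receives the same stripe of $\cW_\theta$ twice. Each stripe is therefore seen at $K$ distinct servers and can be decoded.

\subsection{Proof of Privacy}

By \textbf{D2}, the pattern of each server has distribution $\pi$. Given the pattern, the occurrences of each file, including $\theta$, carry uniformly random distinct stripes, independently across files. So the distribution of the query does not depend on $\theta$.

\subsection{Proof of Performance}\label{sec:perf}

By \textbf{D2} and \eqref{eq:bundle}, $\E_\pi\rho_\cP(S+\theta)=\alpha(\lambda+\E_\pi\rho_\cP(S))$ whenever $\theta\notin S$. Hence $\E_\pi\rho_\cP(\cM)=\lambda(\alpha+\cdots+\alpha^M)$. Since $D=N\E_\pi\rho_\cP(\cM)$, we obtain \eqref{eq:cap}.

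\subsection{Designs for High Code Rates and for Two Files}

The first design extends the two-file scheme of \cite{ZTSL}. It is a variant of the Chinese restaurant process with a negative parameter \cite{Pitman}.

\begin{Proposition}\label{prop:high}
A $\lambda$-design exists if $(M-1)J\le K\lambda\le N$. In particular, one may take $\lambda=1$ if $MJ\le N$, and $\lambda=\lceil J/K\rceil$ if $M=2$.
\end{Proposition}
\begin{IEEEproof}
Add the files one at a time. If $r\le M-1$ members are present, the next file joins each of them with probability $J/N$. It forms a new singleton with probability $(K\lambda-rJ)/N$, and is left out with probability $(N-K\lambda)/N$. These numbers are nonnegative and have total $1$. A pattern of $r$ disjoint members covering $s$ files gets probability
\[
N^{-M}J^{s-r}(N-K\lambda)^{M-s}\prod_{i=0}^{r-1}(K\lambda-iJ),
\]
whatever the order of the files.

We may thus add $\theta$ last. Listing each of its possible moves $N$ times its probability gives a $\theta$-bundle, which proves \textbf{D2}. Each file occurs at most once, which proves \textbf{D1}.
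\end{IEEEproof}

\subsection{Designs for Low Code Rates}

\begin{Proposition}\label{prop:low}
Let $\alpha<1/3$ and $\kappa=\lceil N/K\rceil$. There is a $\lambda$-design with $\lambda\le6M^2\kappa^{M-1}$. If also $\alpha\le1/M$, then $\lambda\le 6eM^2(N/K)^{M-1}$.
\end{Proposition}
\begin{IEEEproof}
Let $\mathcal V$ be a multiset of $R\ge1$ points of $\mathbb Z_N^M$, chosen below. Put $\lambda=\lceil RJ/K\rceil$ and $f=K\lambda-RJ\in[0:K)$. Define $\psi:\mathbb Z_N\to\mathbb Z_J$ by $\psi(z)=z$ for $z\in[0:J)$ and $\psi(z)=0$ otherwise. For $u\in\mathbb Z_N^M$ and $v\in\mathcal V$, let
\begin{align*}
T(u,v)&=\{i:u_i-v_i\notin[0:K)\},\\
\zeta_u(S)&=\mathbf 1\Big[\sum_{i\in S}\psi(u_i)\in\{1,\ldots,f\}\Big],\\
\rho_u(S)&=|\{v\in\mathcal V:T(u,v)\cap S\ne\emptyset\}|+\zeta_u(S).
\end{align*}

Let $\theta\notin S$. As $u_\theta$ runs over $\mathbb Z_N$, each $T(u,v)$ contains $\theta$ exactly $J$ times, and $\zeta_u(S+\theta)$ sums to $K\zeta_u(S)+f$. Hence
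\[
\sum_{u_\theta}\rho_u(S+\theta)=K\rho_u(S)+RJ+f=K(\lambda+\rho_u(S)).
\]
Also $\rho_u(\{i\})\le R+1\le\lambda$, because $J>2K$. By Lemma \ref{lem:bundle}, a uniform $u$ gives a design, provided that the multiplicities \eqref{eq:mob} of every $\rho_u$ are nonnegative.

The contribution of $\zeta_u$ to the multiplicity of $T$ is at least $-2^{|T|-1}$. For $T=\{i\}$ it is negative only if $\zeta_u(\cM-i)=1$. We choose $\mathcal V$ to offset these contributions.

Let $\Lambda=\{0,K,\ldots,(\kappa-1)K\}$. Every $z\in\mathbb Z_N$ satisfies $z-z'\in[0:K)$ for one or two elements $z'\in\Lambda$. This fails for at least $\kappa-2\ge2$ elements of $\Lambda$, and for at least one element of $\{0,K\}$.

\emph{Sets with $|T|\ge2$.} For each pair $\{i,i'\}$, include twice every $v$ with $v_i,v_{i'}\in\{0,K\}$ and all other coordinates in $\Lambda$. For any $u$ and any $T\supseteq\{i,i'\}$, at least $2\cdot2^{|T|-2}$ of these points have $T(u,v)=T$.

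\emph{Singletons.} For each $i$ fix some $i'\ne i$, and consider each choice of $v_l\in\Lambda$ for $l\ne i,i'$. Suppose that $u_l-v_l\in[0:K)$ for these $l$, and that $\zeta_u(\cM-i)=1$. Since $\psi(z+1)-\psi(z)\in\{0,1\}$, the value $\psi(u_{i'})$ lies in a cyclic interval of at most $(M-1)K$ elements that depends only on the $v_l$. So $u_{i'}$ lies in a cyclic interval of at most $MK$ elements. Cover this interval by $M$ intervals $v_{i'}+[0:K)$, and include the resulting points with both values $v_i\in\{0,K\}$. Whenever $\zeta_u(\cM-i)=1$, some included point then has $T(u,v)=\{i\}$.

In total $R\le\big(8\binom M2+2M^2\big)\kappa^{M-2}\le6M^2\kappa^{M-2}$, and $\lambda\le R\kappa$. The last claim follows from $\kappa\le(1+\alpha)N/K$.
\end{IEEEproof}

\subsection{Designs for Intermediate Code Rates}

\begin{Proposition}\label{prop:mid}
If $1/M\le\alpha\le1-1/M$, then $L^*=O(M^{21})\,K\alpha^{-(M-1)}$.
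\end{Proposition}

We use an integer number $R$ of rounds, close to $K\lambda/J$. The rounds are arranged so that many of them always stay unused. A small bias in the query distribution lets the unused rounds absorb the fractional part of $K\lambda/J$. A final random deletion step makes all counts exact. Lemmas \ref{lem:sets}--\ref{lem:block} below are proved in the Appendix.

\emph{1) Parameters.} Set
\[
\epsilon=\frac1{100M^2},\qquad G=10M,\qquad B=\frac{4M}\epsilon,
\]
and let $q$ be the least power of $2$ with $q\ge M\epsilon^{-3}\alpha^{-M}$. Let $b=\lceil(\beta+3\epsilon)q\rceil$, $\beta'=b/q$ and $\alpha'=1-\beta'$. Then
\[
\beta+3\epsilon\le\beta'\le\beta+4\epsilon,\qquad\alpha'\ge0.96/M,\qquad(\alpha')^M\ge0.96\,\alpha^M.
\]
If $N<Bq/\epsilon$, then $n-k=O(M^{12})\alpha^{-M}$, and the known scheme proves the proposition. So assume $N\ge Bq/\epsilon$.

By Dirichlet's approximation theorem, there are integers $1\le y\le M\epsilon^{-5}$ and $\lambda$ such that $R=yGq$ satisfies $|RJ/K-\lambda|\le\epsilon^5/M$. Define $\phi$ by
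\begin{equation}\label{eq:phi}
K\lambda=J(R+\phi).
\end{equation}
Both $K/J$ and $J/K$ are at most $M$. Hence $|\phi|\le\epsilon^5$ and
\[
\lambda\le RM+1=O(M^{20})\alpha^{-M}=O(M^{21})\alpha^{-(M-1)}.
\]
It remains to build a $\lambda$-design.

\emph{2) Rounds and states.} The $R$ \emph{rounds} are the pairs $\omega=(a,j)\in[0:yG)\times\mathbb F_q$, and $a$ is the \emph{group} of $\omega$. The auxiliary field $\mathbb F_q$ is unrelated to $\mathbb F_p$.

A \emph{state} of file $i$ consists of a point $(\xi_{i,a},\xi'_{i,a})\in\mathbb F_q^2$ for each group $a$. Given $b$-element sets $I_{i,j}\subseteq\mathbb F_q$, put
\[
x_{i,a,j}=\mathbf 1[\xi_{i,a}+\xi'_{i,a}j\in I_{i,j}].
\]
When this equals $1$, we say that file $i$ \emph{hits} round $(a,j)$. Let $\mu$ be the uniform distribution on the states of one file. Under $\mu$, the hits of the file are pairwise independent with mean $\beta'$, and different groups are independent. Define
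\[
\sigma_{a,S}=\frac1q\sum_{j\in\mathbb F_q}\prod_{i\in S}\frac{1-x_{i,a,j}}{\alpha'},\qquad\delta_{a,S}=\sigma_{a,S}-1 .
\]

\begin{Lemma}\label{lem:sets}
The sets $I_{i,j}$ can be chosen so that $|\delta_{a,S}|\le\epsilon$ for all $a$, all $S$ and all states of the files.
\end{Lemma}

Fix such sets. When $\theta$ and the states of the other files are given, call a round \emph{idle} if none of the other files hits it. Idle rounds exist by Lemma \ref{lem:sets}.

\emph{3) The bias.} For a polynomial in the variables $\delta_{a,S}$, $S\ne\emptyset$, let $\|\cdot\|$ be the sum of the absolute values of its coefficients, where a monomial of degree $d$ is weighted by $(3\epsilon)^d$. This norm is submultiplicative.

\begin{Lemma}\label{lem:weight}
There is a polynomial $F$, with at most one variable of each group in every monomial, that has the following properties.
\begin{enumerate}
\item[(a)] $\|F-1\|\le\epsilon^4$. In particular, $F>0$ for all states.
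\item[(b)] Fix any $\theta$ and any states of the other files, and let the state of $\theta$ have distribution $\mu$. Then $\E_\mu[F\,(x_{\theta,\omega}-\beta')]=0$ for every round $\omega$ that is not idle, and
\[
\sum_\omega\E_\mu[F\,(x_{\theta,\omega}-\beta')]=\beta'\phi\,\E_\mu F .
\]
\end{enumerate}
\end{Lemma}

A \emph{block for} a distribution $\nu$ is a random $q$-tuple of states of $\theta$ of which a uniformly chosen entry has distribution $\nu$. A block is \emph{balanced} on a round if exactly $b$ of its entries hit that round.

\begin{Lemma}\label{lem:block}
There is a block for $\mu$ that is always balanced on all rounds. In the setting of Lemma \ref{lem:weight}(b), put $F_0=\E_\mu F$. Then $\nu=(1+B(F/F_0-1))\mu$ is a probability distribution, and there is a block for $\nu$ that is always balanced on all rounds except at most one idle round.
\end{Lemma}

\emph{4) The design.} Put $w=\lfloor N/(Bq)\rfloor$, $N'=wBq$ and $\tau=J/(wBb)$. Since $(1-\epsilon)N\le N'\le N$ and $\tau=\beta N/(\beta'N')$, we have
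\[
\frac12\le\tau\le\frac1{(1+3\epsilon)(1-\epsilon)}\le1-\epsilon .
\]
The distribution $\pi$ is generated as follows.
\begin{itemize}
\item Draw the states of all $M$ files jointly, with probability proportional to $F$.
\item Independently for each file, delete all its hits with probability $1-N'/N$. Otherwise keep each of its hits independently with probability $\tau$.
\item Each round with a kept hit contributes one member, the set of files whose hits in that round are kept.
\end{itemize}
By Lemma \ref{lem:sets} with $S=\{i\}$, file $i$ has at most $R(\beta'+\epsilon)\le R(\beta+5\epsilon)$ hits. On the other hand, $\lambda\ge R(\beta+\beta^2)-\epsilon$ and $\beta^2\ge100\epsilon$. So \textbf{D1} holds.

\emph{5) The bundles.} Fix $\theta$. Draw the states and kept hits of the other files as in $\pi$, and condition on them. They define $\cP^-$. The conditional distribution of the state of $\theta$ is
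\begin{equation}\label{eq:mix}
\frac F{F_0}\,\mu=\frac1B\,\nu+\Big(1-\frac1B\Big)\mu .
\end{equation}

We now specify the hits of $\theta$ in the $N$ components. In $N-N'$ components it has none. The others are split into two halves, which receive their states from three independent blocks of Lemma \ref{lem:block}.
\begin{itemize}
\item The first half consists of $w$ copies of a block for $\nu$ and $(B/2-1)w$ copies of a block for $\mu$.
\item The second half consists of $Bw/2$ copies of another block for $\mu$.
\end{itemize}
Let $b+\Delta_\omega$ be the number of hits on $\omega$ in the block for $\nu$, and put $g=wBb/2$, so that $\tau g=J/2$. Round $\omega$ has $g+w\Delta_\omega$ hits in the first half and $g$ hits in the second. At most one $\Delta_\omega$ is nonzero. Lemma \ref{lem:weight}(b) gives
\[
\E\sum_\omega\Delta_\omega=qB\beta'\phi=Bb\phi.
\]

To \emph{round} a real number means to replace it at random by its floor or its ceiling, preserving the mean. Let $X_\omega$ be a rounding of $J/2$ and $Z_\omega$ a rounding of $\tau w\Delta_\omega$, all made independently. Put
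\[
\Xi=J\phi-\sum_\omega Z_\omega .
\]
By \eqref{eq:phi}, $\Xi$ is an integer. Also $\E\,\Xi=J\phi-\tau wBb\phi=0$.

Fix an idle round $\omega_0$. In round $\omega$, keep exactly
\[
J-X_\omega+Z_\omega\ \text{ hits of the first half}\qquad\text{and}\qquad X_\omega+\Xi\cdot\mathbf 1[\omega=\omega_0]\ \text{ hits of the second half}.
\]
The kept subsets are uniform and independent given these sizes.

The sizes are feasible. Indeed, $|w\Delta_\omega|\le wq\le\epsilon g/2$, so in particular $\epsilon g\ge2q$. The first size is within $3/2$ of $\tau(g+w\Delta_\omega)$, and this number is at distance at least $\epsilon g/2$ from both $0$ and $g+w\Delta_\omega$. The second size differs from $\tau g$ by at most $\frac32+2g\epsilon^5+\epsilon g/2\le\epsilon g$.

Every round that is not idle keeps exactly $J$ hits of $\theta$. The total number kept is $JR+J\phi=K\lambda$. We have therefore obtained a $\theta$-bundle.

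It remains to find the distribution of one component.
\begin{itemize}
\item \emph{First half.} Given all states, the sizes in different rounds are independent, and each has mean $\tau$ times the number of available hits. So a fixed component keeps its hits independently with probability $\tau$.
\item \emph{Second half.} Given $\Xi$ and the states of this half, a fixed component keeps its hits independently. The probability is $\tau$, except in round $\omega_0$, where it is $\tau+\Xi/g$. The resulting distribution is affine in $\Xi$. Since $\Xi$ has mean zero and is independent of the states of this half, averaging over $\Xi$ restores the probability $\tau$.
\end{itemize}
Together with \eqref{eq:mix}, this shows that a uniformly chosen component has distribution $\pi$. So \textbf{D2} holds, and Proposition \ref{prop:mid} is proved.\hfill$\blacksquare$

\section{The Optimality of the File Length}\label{sec:opt}

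\subsection{Necessary Conditions for Capacity-Achieving Schemes}

For a fixed query to server $t$, define
\[
\rho_t(S)=H(\bA_t\mid\cW_{\overline S}).
\]
This quantity depends only on $t$ and that query. For the schemes of Section \ref{sec:scheme}, it agrees with the earlier use of $\rho_t$. For linear schemes, the next lemma restates the equality conditions used in \cite{ZYQT,ZTSL}. We prove it without assuming linearity.

\begin{Lemma}\label{lem:eq}
In a capacity-achieving scheme, \eqref{eq:bundle} holds for every $\theta$, every $S\subseteq\cM-\theta$, and every realization of the queries for $\cW_\theta$ that has positive probability. Moreover, $\rho_t(\cM)=\ell_t$.
\end{Lemma}
\begin{IEEEproof}
Fix such a realization, and let $\bA$ be the tuple of all answers. For every set $\Gamma$ of $K$ servers,
\begin{equation}\label{eq:chain}
\sum_t\rho_t(S+\theta)\ \ge\ H(\bA\mid\cW_{\overline{S+\theta}})=L+H(\bA\mid\cW_{\overline S})\ \ge\ L+H(\bA_\Gamma\mid\cW_{\overline S})=L+\sum_{t\in\Gamma}\rho_t(S).
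\end{equation}
The first equality is correctness. The last holds because the contents of $K$ servers are independent given any value of $\cW_{\overline S}$.

By privacy, $\bar\rho(S)=\frac1N\E\sum_t\rho_t(S)$ does not depend on the desired index. Averaging \eqref{eq:chain} over $\Gamma$ and over the realizations gives $\bar\rho(S+\theta)\ge\alpha(\lambda+\bar\rho(S))$. Along any maximal chain of subsets of $\cM$, this yields
\[
D\ge N\bar\rho(\cM)\ge N\lambda(\alpha+\cdots+\alpha^M).
\]
By \eqref{eq:cap}, all these inequalities are equalities. Every pair $(S,S+\theta)$ lies on such a chain, so \eqref{eq:chain} is tight for every realization and every $\Gamma$. As $K<N$, all $\rho_t(S)$ coincide, and \eqref{eq:bundle} follows.
\end{IEEEproof}

\subsection{Integrality of the Conditional Entropies}

\begin{Lemma}\label{lem:int}
Suppose that a capacity-achieving scheme is linear, or that $p$ is prime. Then $\rho_t(S)$ is an integer for every $S$ and every query of positive probability.
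\end{Lemma}
\begin{IEEEproof}
For a linear scheme, $\rho_t(S)$ is the rank of the answer matrix restricted to the files in $S$.

In general, we claim that given any value of $\cW_{\overline S}$, the answer $\bA_t$ is uniform on a set of size $p^{\rho_t(S)}$. We use downward induction on $|S|$. For $S=\cM$, the claim follows from $\rho_t(\cM)=\ell_t$.

Otherwise choose $\theta\notin S$. By privacy, the query is part of a realization for $\cW_\theta$. Fix a value of $\cW_{\overline{S+\theta}}$. The answers are now independent, since the first inequality of \eqref{eq:chain} is tight. By induction and \eqref{eq:bundle}, $\bA$ is uniform on a set of size $p^{L+K\rho(S)}$. The file $\cW_\theta$ is uniform and is a function of $\bA$. So, given also its value, $\bA$ is uniform on a set of size $p^{K\rho(S)}$.

The same is true of each $\bA_\Gamma$, which determines $\bA$ because the second inequality of \eqref{eq:chain} is tight. The components of $\bA_\Gamma$ are independent. Hence each is uniform on its support, and the support sizes have product $p^{K\rho(S)}$. This holds for all $\Gamma$, so every support has size $p^{\rho(S)}$, as claimed.

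Given $\cW_{\overline S}$, the answer is a function of a uniform vector in $\mathbb F_p^{\lambda|S|}$. Thus the integer $p^{\rho_t(S)}$ divides $p^{\lambda|S|}$. For prime $p$, this makes $\rho_t(S)$ an integer.
\end{IEEEproof}

\subsection{A Lower Bound on the Minimum File Length}

\begin{Theorem}\label{thm:low}
Consider a capacity-achieving scheme with $L=K\lambda$, and suppose that it is linear or that $p$ is prime. Define
\[
r_0=0,\qquad r_{s+1}=\lceil\alpha(\lambda+r_s)\rceil.
\]
Then $r_{M-1}\le K\lambda/J$. Consequently, if $(n-k)\nmid\lambda$, then
\[
L>(M-1)(N-K)\qquad\text{and}\qquad L>\frac Ke\Big(\frac NK\Big)^{M-1}.
\]
\end{Theorem}
\begin{IEEEproof}
We show by induction that some query of positive probability, at some server $t$, has $\rho_t([0:s))\ge r_s$. This is trivial for $s=0$. Suppose that it holds for some $s\le M-1$, and put $S=[0:s)$. By privacy, that query is part of a realization for $\theta=s$, and in this realization $\rho(S)\ge r_s$. By \eqref{eq:bundle}, some server $t'$ has $\rho_{t'}(S+\theta)\ge\alpha(\lambda+r_s)$. By Lemma \ref{lem:int}, this value is at least $r_{s+1}$.

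For $s=M-1$ we also use that $\rho_t(S+\theta)\ge\rho(S)$ for all $t$. Then \eqref{eq:bundle} gives $N\rho(S)\le K(\lambda+\rho(S))$. So $r_{M-1}\le\rho(S)\le K\lambda/J$.

Now let $(n-k)\nmid\lambda$, so that $r^*=K\lambda/J=k\lambda/(n-k)$ is not an integer. Put $d_s=r^*-r_s$, so that $d_{M-1}>0$. From $\alpha(\lambda+r^*)=r^*$ we get $d_{s+1}\le\alpha d_s$. Hence $d_0,\ldots,d_{M-1}$ are positive and strictly decreasing, and their differences are integers. It follows that $d_{M-1-j}>j$, and therefore
\begin{equation}\label{eq:j}
\lambda=\frac\beta\alpha\,d_0>j\beta\alpha^{j-1}\cdot\alpha^{-(M-1)},\qquad1\le j\le M-1 .
\end{equation}
The choice $j=M-1$ gives $L>(M-1)J$.

If $\beta>1/M$, take $j=\lfloor1/\beta\rfloor$ in \eqref{eq:j}. The function $z\mapsto jz(1-z)^{j-1}$ is increasing on $[0,1/j]$, and $\frac1{j+1}<\beta\le\frac1j$. So $j\beta\alpha^{j-1}\ge(\frac j{j+1})^j>1/e$.

If $\beta\le1/M$, then $\alpha^{-(M-1)}\le(1+\frac1{M-1})^{M-1}<e\le e\lambda$. In both cases $\lambda>\alpha^{-(M-1)}/e$.
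\end{IEEEproof}

For $\lambda\le n-k-1$, the inequality $L>(M-1)(N-K)$ alone recovers the threshold of \cite{ZYQT}. The exponential inequality, together with Theorem \ref{thm:main}, locates the true threshold.

\begin{Corollary}
The length $\lcm(K,N-K)$ is optimal if $(N/K)^{M-1}\ge e(n-k-1)$. It is not optimal if $cM^{21}(N/K)^{M-1}<n-k$. Thus, for $K/N$ bounded away from $0$ and $1$ and $n\to\infty$, the least $M$ from which it is optimal is
\[
\frac{\ln n+O(\ln\ln n)}{\ln(N/K)} .
\]
\end{Corollary}

\section{Conclusion}\label{sec:con}

For MDS coded servers, the minimum file length of capacity-achieving linear PIR grows like $K(N/K)^{M-1}$, up to a polynomial in $M$, until it reaches $\lcm(K,N-K)$. We also found its exact value for two files, and characterized when a single stripe suffices.

For $M\ge3$ the exact value remains open in general. The exponent $21$ has not been optimized, and the design behind it is an existence result with large constants. It would be interesting to know whether the polynomial factor can be replaced by a constant.

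\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:sets}}

All groups use the same sets, so it suffices to treat one group. Choose the $I_{i,j}$ independently and uniformly. For fixed states and fixed $S$, the number $q(\alpha')^{|S|}\sigma_{a,S}$ is a sum of $q$ independent Bernoulli variables of mean $(\alpha')^{|S|}$. The Chernoff bound gives
\[
\Pr(|\delta_{a,S}|>\epsilon)\le2\exp(-\epsilon^2q(\alpha')^M/3)\le2\exp(-32M^3).
\]
There are $2^Mq^{2M}$ choices of $S$ and the states, and $q\le2\cdot10^6M^{M+7}$. For $M\ge2$ we have $\ln(2^{M+1}q^{2M})<32M^3$, so the union bound completes the proof.\hfill$\blacksquare$

\subsection*{Proof of Lemma \ref{lem:weight}}

Only the groups $a\in[0:G)$ will appear in $F$. For $T\subseteq\cM$, put
\[
m_{a,T}=\frac1q\sum_j\prod_{i\in T}\frac{x_{i,a,j}-\beta'}{\alpha'}\prod_{i\notin T}\frac{1-x_{i,a,j}}{\alpha'} .
\]
Since $\frac{x-\beta'}{\alpha'}=1-\frac{1-x}{\alpha'}$, disjoint sets $U,V\subseteq\cM$ satisfy
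\begin{equation}\label{eq:Sigma}
\Sigma_a(V,U):=\sum_{T\subseteq V}m_{a,T\cup U}=\sum_{Y\subseteq U}(-1)^{|Y|}\sigma_{a,\overline{U\cup V}\cup Y}.
\end{equation}
The case $V=\emptyset$ expresses $m_{a,U}$ as an affine form in the $\delta_{a,S}$, and \eqref{eq:Sigma} is then an identity of affine forms. The constant term of $\Sigma_a(V,U)$ is $1$ if $U=\emptyset$ and $0$ otherwise. The rest of it has norm at most $3\epsilon\,2^{|U|}$.

For a tuple $\bT=(T_0,\ldots,T_{G-1})$ of subsets of $\cM$, define:
\begin{itemize}
\item $l(\bT)$, the number of nonempty $T_a$;
\item $S(\bT)$, the set of files lying in at least two of the $T_a$;
\item $\mathcal C(\bT)=\{a:T_a\cap S(\bT)\ne\emptyset\}$.
\end{itemize}
Now set
\[
\gamma_l=\prod_{i=0}^{l-1}\Big(1+\frac\phi{G-i}\Big),\qquad
\Phi(\bT)=\gamma_{l(\bT)}\,\mathbf 1\big[|\mathcal C(\bT)|\le G-M\big],\qquad
F=\sum_{\bT}\Phi(\bT)\prod_am_{a,T_a}.
\]
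Note that $|\gamma_l-1|\le2G\epsilon^5$ for $0\le l\le G$.

\emph{Proof of (b).} Let $\bT$ avoid $\theta$, and let $\bT^a$ be obtained by inserting $\theta$ into $T_a$. The insertion does not change $\mathcal C(\bT)$. We claim that
\begin{equation}\label{eq:Phi}
\Phi(\bT^a)=\Phi(\bT)\ \text{ if }T_a\ne\emptyset,\qquad\sum_a\big(\Phi(\bT^a)-\Phi(\bT)\big)=\phi\,\Phi(\bT).
\end{equation}
The first identity is clear, and so is the second if $|\mathcal C(\bT)|>G-M$. Otherwise, each nonempty $T_a$ with $a\notin\mathcal C(\bT)$ contains a file that occurs nowhere else. There are at most $M-1$ such files, so $l=l(\bT)<G$. The sum is then $(G-l)(\gamma_{l+1}-\gamma_l)=\phi\gamma_l$.

Write $z_{a,j}=(x_{\theta,a,j}-\beta')/\alpha'$. For $T\not\ni\theta$, let $v_{a,j,T}$ be the $j$-th term of $m_{a,T}$, including the factor $1/q$ but omitting the factor of file $\theta$. Put $\bar m_{a,T}=\sum_jv_{a,j,T}$. Then
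\[
m_{a,T}=\bar m_{a,T}-\sum_jv_{a,j,T}z_{a,j},\qquad m_{a,T+\theta}=\sum_jv_{a,j,T}z_{a,j}.
\]
Expand $F$ in the $z_{a,j}$. Its constant term and its linear coefficients are
\[
F_0=\sum_{\bT}\Phi(\bT)\prod_a\bar m_{a,T_a},\qquad
F_{a,j}=\sum_{\bT}\big(\Phi(\bT^a)-\Phi(\bT)\big)\,v_{a,j,T_a}\prod_{a'\ne a}\bar m_{a',T_{a'}},
\]
where $\bT$ avoids $\theta$. Every other term is a product of variables from at least two distinct groups.

By the independence properties of $\mu$, we have $\E_\mu F=F_0$ and $\E_\mu[F\,(x_{\theta,a,j}-\beta')]=\beta'F_{a,j}$. By \eqref{eq:Phi}, only tuples with $T_a=\emptyset$ contribute to $F_{a,j}$, and $v_{a,j,\emptyset}=0$ unless $(a,j)$ is idle. The second identity of \eqref{eq:Phi} gives $\sum_{a,j}F_{a,j}=\phi F_0$. This proves (b).

\emph{Proof of (a).} Write $F=F'-F''$, where $F'$ is the sum of $\gamma_{l(\bT)}\prod_am_{a,T_a}$ over all $\bT$, and $F''$ is the same sum over the tuples with $|\mathcal C(\bT)|>G-M$.

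We have $m_{a,\emptyset}=1+\delta_{a,\cM}$ and $\sum_{T\ne\emptyset}m_{a,T}=-\delta_{a,\cM}$. Hence
\[
F'-1=\sum_{A\subseteq[0:G)}(\gamma_{|A|}-1)\prod_{a\in A}(-\delta_{a,\cM})\prod_{a\notin A}(1+\delta_{a,\cM}),
\]
and so $\|F'-1\|\le2G\epsilon^5(1+6\epsilon)^G\le\epsilon^4/2$.

To bound $F''$, fix $S=S(\bT)$, $\mathcal C=\mathcal C(\bT)$ and the pairwise disjoint sets $T_a\setminus S$. These data determine $l(\bT)$. We must sum over the sets $T_a\cap S$, subject to two conditions: $T_a\cap S\ne\emptyset$ exactly for $a\in\mathcal C$, and each $i\in S$ occurs at least twice. The indicator of the second condition is
\[
\prod_{i\in S}\Big(1-\mathbf 1[i\text{ occurs nowhere}]-\sum_a\mathbf 1[i\text{ occurs in }T_a\text{ only}]\Big).
\]
Expand this product. In each term, the files of some set $V\subseteq S$ are unconstrained. Every other file of $\cM$ is either absent or pinned to one position. Let $U_a$ be the set of files pinned to position $a$, including those outside $S$.

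The sum now factors over $a$.
\begin{itemize}
\item For $a\in\mathcal C$, the factor is $\Sigma_a(V,U_a)$ if $U_a\cap S\ne\emptyset$, and $\Sigma_a(V,U_a)-\Sigma_a(\emptyset,U_a)$ otherwise. In both cases it has no constant term, so its norm is at most $3\epsilon\,2^{|U_a|+1}$.
\item For $a\notin\mathcal C$, the factor is $0$ or $\Sigma_a(\emptyset,U_a)$, of norm at most $2^{|U_a|+1}$.
\end{itemize}
Each file has $G+1$ options outside $S$ and $G+2$ options inside $S$. There are at most $2^G$ sets $\mathcal C$. Also $\sum_a|U_a|\le M$ and $|\gamma_l|\le2$. With $G=10M$, we obtain
\[
\|F''\|\le2\,(2G+3)^M\,2^G\,2^{G+M}(3\epsilon)^{G-M}=2\big[(40M+6)\,4^{10}(3\epsilon)^9\big]^M.
\]
The bracket is at most $10^{12}M\epsilon^9\le\epsilon^3$. So $\|F''\|\le2\epsilon^{6}\le\epsilon^4/2$, which proves (a).\hfill$\blacksquare$

\subsection*{Proof of Lemma \ref{lem:block}}

We drop the index $\theta$ from the states and hits, and first construct three kinds of blocks.

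\emph{Type 1: a block for $\mu$.} In each group $a$, choose $\xi'_a$ uniformly and list the $q$ points of the line $\{(\xi,\xi'_a):\xi\in\mathbb F_q\}$ in uniformly random order. Do this independently for the different groups. The block is balanced on all rounds.

\emph{Type 2: a block for $(1\pm(x_{a,j}-\beta'))\mu$.} In group $a$, use instead the line $\xi+\xi'j=z$, where $z$ has probability $\frac1q\big(1\pm(\mathbf 1[z\in I_{\theta,j}]-\beta')\big)$. For $j'\ne j$, the value $\xi+\xi'j'$ runs over $\mathbb F_q$ on this line. So the block is balanced on all rounds except $(a,j)$.

\emph{Type 3: a block for $(1\pm\frac14\prod_{a\in A}h_a)\mu$.} Here $|A|\ge2$, and each $h_a$ is a linear combination of the functions $x_{a,j}-\beta'$, $j\in\mathbb F_q$, with $|h_a|\le1$. Thus $h_a$ sums to zero on every line of Type 1.

Proceed as in Type 1, but leave the line of one group $a^*\in A$ unordered. Let $v_t$ be the value of $\prod_{a\in A\setminus\{a^*\}}h_a$ at the $t$-th entry, and let $\bar v$ be the average of the $v_t$. For $|c'|\le1/2$, the matrix
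\[
\frac1q\big(1+c'(v_t-\bar v)h_{a^*}(o)\big),
\]
indexed by the entries $t$ and the points $o$ of the remaining line, is doubly stochastic. By Birkhoff's theorem it is the mean of a random permutation matrix. Use this permutation to order the remaining line. The block is balanced on all rounds.

Condition on the coordinates of entry $t$ outside group $a^*$. For $a\in A\setminus\{a^*\}$, the values of $h_a$ at any other entry are independent. Each has mean $-1/(q-1)$ times its value at entry $t$. So the conditional mean of $v_t-\bar v$ is $\chi v_t$, where
\[
\chi=\Big(1-\frac1q\Big)\Big(1-\Big(\frac{-1}{q-1}\Big)^{|A|-1}\Big)\ge\frac12 .
\]
Each entry therefore has distribution $(1+c'\chi\prod_{a\in A}h_a)\mu$. Take $c'=\pm1/(4\chi)$.

\emph{Decomposition of $\nu$.} For $S\ni\theta$, write $\delta_{a,S}=\delta_{a,S-\theta}+2\epsilon h_{a,S}$, where
\[
h_{a,S}=-\frac1{2\epsilon q(\alpha')^{|S|}}\sum_{j}(x_{a,j}-\beta')
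\]
and $j$ runs over the rounds of group $a$ hit by no file of $S-\theta$. Lemma \ref{lem:sets} gives $|h_{a,S}|\le1$. The coefficients of the functions $x_{a,j}-\beta'$ in $h_{a,S}$ have absolute sum $\sigma_{a,S-\theta}/(2\epsilon\alpha')\le M/\epsilon$.

Substitute this into $F$. The variables $\delta_{a,S}$ with $\theta\notin S$ are now constants of absolute value at most $\epsilon$. By Lemma \ref{lem:weight}(a),
\[
F=F_0+\sum_\omega c_\omega(x_\omega-\beta')+\sum_\iota c'_\iota\prod_{a\in A_\iota}h_{\iota,a},
\]
where the products are as in Type 3, and
\[
|F_0-1|\le\epsilon^4,\qquad\sum_\omega|c_\omega|\le M\epsilon^3,\qquad\sum_\iota|c'_\iota|\le\epsilon^4.
\]
Since $\E_\mu[F\,(x_\omega-\beta')]=\alpha'\beta'c_\omega$, Lemma \ref{lem:weight}(b) shows that $c_\omega=0$ unless $\omega$ is idle.

Use the Type 2 block for $\omega$ with probability $B|c_\omega|/F_0$, and the Type 3 block for $\iota$ with probability $4B|c'_\iota|/F_0$, each with the sign of its coefficient. These probabilities sum to at most $16M^2\epsilon^2<1$. With the remaining probability, use Type 1. The mixture is a block for $\nu$, and it is balanced on all rounds except at most one idle round.\hfill$\blacksquare$

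\end{document}
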